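\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\subg}{\mathrm{Sub}_G}
\newcommand{\cosg}{\mathrm{Cos}_G}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Stabilizer Rigidity without Factor Theorems]{Stabilizer Rigidity
  without Factor Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hartman and Tamuz proved that an irreducible invariant random
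  subgroup of a product of locally compact groups, or of a higher rank
  semi-simple Lie group, is co-amenable in its normal closure. Their
  argument rests on the intermediate factor theorems of Bader-Shalom
  and Nevo-Zimmer. We give short proofs that use no factor theorem.
  For products no boundary is needed either: the almost invariant
  measures are convolution powers, and the estimate comes from a
  telescoping sum. For Lie groups we show directly that the random
  subgroup is normal or acts ergodically on $G/P$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a locally compact second countable (lcsc) group, and write
$\subg$ for its space of closed subgroups. A random element $K$ of
$\subg$ is an {\em invariant random subgroup} (IRS) if its law
$\lambda$ is preserved by conjugation~\cite{AGV}. The basic example is
the stabilizer of a random point in a probability measure preserving
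(pmp) action.

When $G=G_1\times G_2$, we call $K$ {\em irreducible} if each factor
acts ergodically on $(\subg,\lambda)$. When $G$ is a semi-simple Lie
group, the word means that all non-central closed normal subgroups act
ergodically. A closed subgroup $H$ is {\em co-amenable} in $G$ if
$L^\infty(G/H)$, or equivalently $L^\infty(H\backslash G)$, carries a
$G$-invariant mean~\cite{Eymard}. Properties attributed to an IRS are
understood to hold almost surely.

We give new proofs of the main theorems of Hartman and
Tamuz~\cite{HT}.

\begin{maintheorem}
  \label{thm:product}
  Every irreducible IRS $K$ in an lcsc group $G=G_1\times G_2$ is
  co-amenable in $N_1\times N_2$, for some closed normal subgroups
  $N_1\lhd G_1$ and $N_2\lhd G_2$.
\end{maintheorem}

\begin{maintheorem}
  \label{thm:lie}
  Suppose that $G$ is a connected semi-simple Lie group of $\R$-rank
  at least two, whose center is finite and which has no compact
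  factors. Then an irreducible IRS in $G$ is a fixed closed normal
  subgroup or is co-amenable in $G$.
\end{maintheorem}

The original proofs realize a bundle of Furstenberg-Poisson boundaries
as an intermediate factor, and then appeal to the classification of
such factors by Bader-Shalom~\cite{BS} and Nevo-Zimmer~\cite{NZ}. We
work instead with one seminorm on $L^1(G)$: the expected total
variation of the image of a measure in $K\backslash G$.

The idea for Theorem~\ref{thm:product} is as follows. If $(a,b)\in K$,
then on $K\backslash G$ a translation by $a\in G_1$ has the same effect
as a translation by $b^{-1}\in G_2$. So a well chosen average over
$G_1$ imitates an average over the powers of an element of $G_2$, and
the latter telescopes. The choice depends on $K$. However, each step of
a random walk on $G_1$ performs this average with positive probability,
and the invariance of $\lambda$ shows that the walk does at least as
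well in the limit. The entire proof consists of
Sections~\ref{sec:seminorm} and~\ref{sec:products} and the first
paragraph of Section~\ref{sec:proofs}. It uses only basic measure
theory and the duality between $L^1$ and $L^\infty$.

For Theorem~\ref{thm:lie} we also use the ergodic theorems of Birkhoff
and Moore, and standard facts on parabolic subgroups. The criterion for
co-amenability that we need there gives, with no further work, the
third main theorem of~\cite{HT}.

\begin{maintheorem}
  \label{thm:poisson}
  Let $K$ be an IRS in an lcsc group $G$, and let $\mu$ be a
  probability measure in the Haar measure class of $G$. Suppose that
  the $\mu$-random walk on $K\backslash G$ has trivial
  Furstenberg-Poisson boundary. Then $K$ is co-amenable in $G$.
\end{maintheorem}

\subsection{Applications}
In~\cite[Section 5]{HT}, Theorems~\ref{thm:product} and~\ref{thm:lie}
are used to extend the rigidity theorems of Bader-Shalom~\cite{BS} and
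Stuck-Zimmer~\cite{SZ} to groups in which a single factor has property
(T). Those deductions, which we do not repeat, make no further use of
factor theorems, and so become independent of them.
Theorem~\ref{thm:product} is also an input to the recent proof by
Machado and Yifrach~\cite{MY} of new cases of the Stuck-Zimmer
conjecture.

\subsection{Related work}
Creutz~\cite{Creutz} obtains closely related results for products, by
way of a factor theorem for relatively contractive maps. For simple Lie
groups, Gekhtman, Machado, Solan and Yifrach~\cite{GMSY1} derive the
Stuck-Zimmer theorem from their effective structure theorem for almost
stationary measures~\cite{GMSY2}. We know of no earlier proof of
Theorem~\ref{thm:product} that avoids boundary theory.

Several of our ingredients are borrowed. Passing from one factor to the
other through an element of a subgroup goes back to
Margulis~\cite{Margulis79}, and is used for stabilizers in~\cite{MY}.
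The use of telescoping sums and the Hahn-Banach theorem in $L^1(G)$ is
classical in the study of amenability and random
walks~\cite{RS,Rosenblatt}, and the link between the Liouville property
and amenability is developed in~\cite{Kaimanovich}. The contraction in
Section~\ref{sec:lie} is the one in Margulis's proof of his factor
theorem~\cite[Chapter IV]{Margulis}. Here it is applied to a single
invariant function, so that no factors have to be classified, and only
convergence in mean is needed. From~\cite{HT} we take the exchange of
left and right cosets (Lemma~\ref{lem:flip}), the two short reductions
in Section~\ref{sec:proofs}, and the argument of
Remark~\ref{rem:closure}. All of these are proved below.

\section{The Chabauty topology and the seminorm of an IRS}
\label{sec:seminorm}

Throughout, $K$ is an IRS with law $\lambda$ in an lcsc group $G$, and
$H^g=g^{-1}Hg$. In the Chabauty topology $\subg$ is compact and
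metrizable, conjugation is continuous, and the subgroups meeting a
given open subset of $G$ form an open set. The {\em normal closure} of
$K$ is the closed subgroup generated by the members of $\supp\lambda$.
It is normal and almost surely contains $K$.

We write convolution as juxtaposition, identify $g\in G$ with
$\delta_g$, and denote total variation by $\|\cdot\|$. We view $L^1(G)$
as the ideal of absolutely continuous finite signed measures, on which
left and right translations are norm continuous. Let $L^1_0(G)$ consist
of the elements of total mass zero. Translation invariant elements of
$L^\infty(G)$ are constant, so by the Hahn-Banach theorem
\begin{equation}
  \label{eq:span}
  L^1_0(G)=\overline{\operatorname{span}}\,
  \{\theta-g\theta : \theta\in L^1(G),\ g\in G\}.
\end{equation}

For $\eta\in L^1(G)$ and $H\in\subg$, let $\|\eta\|_H\le\|\eta\|$ be
the total variation of the image of $\eta$ in $H\backslash G$.
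Equivalently, $\|\eta\|_H$ is the maximum of $\int F\dd\eta$ over
$F\in\cB_H$, the set of left $H$-invariant elements of the unit ball of
$L^\infty(G)$.

\begin{lemma}
  \label{lem:closed}
  If $H_n\to H$, $F_n\in\cB_{H_n}$ and $F_n\to F$ in the weak*
  topology, then $F\in\cB_H$.
\end{lemma}
\begin{proof}
  Each $h\in H$ is a limit of elements $h_n\in H_n$. For
  $\eta\in L^1(G)$ we have $\int F_n\dd(h_n\eta-\eta)=0$, and
  $h_n\eta\to h\eta$ in norm. Hence $\int F\dd(h\eta-\eta)=0$.
\end{proof}

By weak* compactness, $H\mapsto\|\eta\|_H$ is therefore upper
semicontinuous, and in particular Borel. Put
\[
  \|\eta\|_\lambda=\int\|\eta\|_H\dd\lambda(H).
\]
Right translations permute $H\backslash G$, while left multiplication
by $g^{-1}$ identifies $H\backslash G$ with $H^g\backslash G$. Thus
$\|\eta g\|_H=\|\eta\|_H$ and $\|g\eta\|_H=\|\eta\|_{H^g}$. For a
finite positive measure $\nu$ on $G$, the triangle inequality gives
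\begin{equation}
  \label{eq:basic}
  \|\eta\nu\|_H\le\|\nu\|\,\|\eta\|_H
  \qquad\text{and}\qquad
  \|\nu\eta\|_H\le\int\|\eta\|_{H^g}\dd\nu(g).
\end{equation}
Since $\lambda$ is invariant, convolution by a probability measure on
{\em either} side does not increase $\|\cdot\|_\lambda$.

\begin{lemma}
  \label{lem:reiter}
  Suppose that probability measures $\nu_n\in L^1(G)$ satisfy
  $\|\nu_ng-\nu_n\|_\lambda\to0$ for every $g\in G$. Then $K$ is
  co-amenable in $G$.
\end{lemma}
\begin{proof}
  Integrate over $g$ against a probability measure in the Haar class,
  and pass to a subsequence along which $\|\nu_ng-\nu_n\|_H\to0$ for
  almost every pair $(g,H)$. For fixed $H$, the elements $g$ with this
  property form a subgroup. For almost every $H$ this subgroup is
  conull, and so is all of $G$. Any weak* cluster point of the images
  of the $\nu_n$ is then an invariant mean on
  $L^\infty(H\backslash G)$.
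\end{proof}

\section{Random walks on product groups}
\label{sec:products}

In this section $G=G_1\times G_2$. Measures on $G_1$ commute with
measures on $G_2$, and $L^1(G_1)L^1(G_2)\subseteq L^1(G)$. We make no
ergodicity assumption.

\begin{proposition}
  \label{prop:walk}
  Suppose that $K$ projects densely to $G_2$. Let $\mu$ be a
  probability measure on $G_1$ with a continuous, strictly positive
  density. Then $\|\psi\mu^n\|_\lambda\to0$ for every
  $\psi\in L^1_0(G_2)$.
\end{proposition}
\begin{proof}
  The $\psi\in L^1(G_2)$ with this property form a closed subspace.
  By~\eqref{eq:span} we may thus assume that $\psi=\theta-b\theta$,
  where $b\in G_2$, $\theta\in L^1(G_2)$ and $\|\theta\|\le1$.
  By~\eqref{eq:basic} the functions
  \[
    f_n(H)=\|\psi\mu^n\|_H,\qquad n\ge1,
  \]
  decrease to a bounded limit $f\ge0$. It suffices to show that $f=0$
  almost everywhere.

  \smallskip
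  {\em Step 1: $f$ is $G_1$-invariant.} Since
  $\psi\mu^{n+1}=\mu\psi\mu^n$, \eqref{eq:basic} gives
  $f(H)\le\int f(H^g)\dd\mu(g)$. By the invariance of $\lambda$,
  \begin{multline*}
    \iint\big(f(H^g)-f(H)\big)^2\dd\mu(g)\dd\lambda(H)\\
    =2\int f(H)\Big(f(H)-\int f(H^g)\dd\mu(g)\Big)\dd\lambda(H)\le0.
  \end{multline*}
  So almost every $H$ satisfies $f(H^g)=f(H)$ for $\mu$-almost every
  $g$. Fix such an $H$ that also projects densely to $G_2$.

  \smallskip
  {\em Step 2: the walk does as well as any average.} Let $\phi$ be a
  probability measure on $G_1$ with a continuous, compactly supported
  density. Then $\eps\phi\le\mu$ for some $\eps>0$. Split the first
  step of the walk as $\mu=\eps\phi+(\mu-\eps\phi)$. Applying the first
  inequality in~\eqref{eq:basic} to the first part, and the second
  inequality to the second part, we get
  \[
    f_{n+1}(H)=\|\mu\psi\mu^n\|_H
    \le\eps\|\phi\psi\|_H+\int f_n(H^g)\dd(\mu-\eps\phi)(g).
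  \]
  By Step 1 the integral tends to $(1-\eps)f(H)$. Hence
  \begin{equation}
    \label{eq:best}
    f(H)\le\|\phi\psi\|_H.
  \end{equation}

  \smallskip
  {\em Step 3: some average telescopes.} Fix $m\ge1$. For $0\le j<m$,
  use the dense projection to choose $(a_j,b_j)\in H$ with $b_j$ so
  close to $b^{-j}$ that $\|b_j^{-1}\psi-b^j\psi\|\le1/m$. Take a
  probability measure $\xi$ on $G_1$ with a continuous, compactly
  supported density, and let $\phi=\frac1m\sum_ja_j\xi$. Since
  $a_jb_j\in H$, the measures
  $a_j\xi\psi=(a_jb_j)\,\xi b_j^{-1}\psi$ and $\xi b_j^{-1}\psi$ have
  the same image in $H\backslash G$. Therefore
  \[
    \|\phi\psi\|_H
    \le\Big\|\frac1m\sum_{j=0}^{m-1}b_j^{-1}\psi\Big\|
    \le\frac1m+\Big\|\frac1m\sum_{j=0}^{m-1}b^j\psi\Big\|
    =\frac{1+\|\theta-b^m\theta\|}{m}\le\frac3m.
  \]
  As $m$ is arbitrary, \eqref{eq:best} gives $f(H)=0$.
\end{proof}

\begin{theorem}
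  \label{thm:dense}
  An IRS in $G_1\times G_2$ that projects densely to both factors is
  co-amenable in $G_1\times G_2$.
\end{theorem}
\begin{proof}
  Choose probability measures $\mu_i$ on $G_i$ with continuous,
  strictly positive densities, and let $\nu_n=\mu_1^n\mu_2^n$. For
  $g\in G_2$ put $\psi=\mu_2g-\mu_2\in L^1_0(G_2)$. Then
  \[
    \|\nu_ng-\nu_n\|_\lambda
    =\|\mu_2^{n-1}\psi\mu_1^n\|_\lambda
    \le\|\psi\mu_1^n\|_\lambda\to0
  \]
  by Proposition~\ref{prop:walk}. By symmetry
  $\|\nu_ng-\nu_n\|_\lambda\to0$ for $g\in G_1$ as well, and so, by the
  triangle inequality, for all $g\in G$. Apply
  Lemma~\ref{lem:reiter}.
\end{proof}

\section{Harmonic functions and co-amenable IRSs}
\label{sec:harmonic}

Here $G$ is again any lcsc group. Write $\eta^\vee$ for the image of a
measure $\eta$ under $g\mapsto g^{-1}$. The following lemma is the
symmetry between left and right cosets used in~\cite[Section 3]{HT}.

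\begin{lemma}
  \label{lem:flip}
  $\|\eta^\vee\|_\lambda=\|\eta\|_\lambda$ for all $\eta\in L^1(G)$.
\end{lemma}
\begin{proof}
  Let $\cosg=\{Hg : H\in\subg,\ g\in G\}$, topologized as a space of
  closed subsets of $G$. Let $\tilde\eta$ be the image of
  $\lambda\times\eta$ under $(H,g)\mapsto Hg$. The continuous map
  $Hg\mapsto H$ has fibers $H\backslash G$. It disintegrates
  $\tilde\eta$ over $\lambda$ into the images of $\eta$ in these
  fibers, and so $\|\tilde\eta\|=\|\eta\|_\lambda$.

  Now $(Hg)^{-1}=H^gg^{-1}$, and by invariance the map
  $(H,g)\mapsto(H^g,g^{-1})$ takes $\lambda\times\eta$ to
  $\lambda\times\eta^\vee$. So inversion, a homeomorphism of $\cosg$,
  takes $\tilde\eta$ to $\widetilde{\eta^\vee}$. These measures
  therefore have the same total variation.
\end{proof}

Given a set $\cM$ of probability measures on $G$, call
$F\in L^\infty(G)$ {\em $\cM$-harmonic} if, for each $\mu\in\cM$, we
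have $F(x)=\int F(xg)\dd\mu(g)$ for almost every $x$.

\begin{proposition}
  \label{prop:criterion}
  Let $\phi_n$ be probability measures on $G$ with
  $\|\mu\phi_n-\phi_n\|\to0$ for all $\mu\in\cM$. Suppose that, for
  $\lambda$-almost every $H$, all $\cM$-harmonic elements of $\cB_H$
  are constant. Then $K$ is co-amenable in $G$.
\end{proposition}
\begin{proof}
  Fix such an $H$. The $\eta\in L^1(G)$ with $\|\eta\phi_n\|_H\to0$
  form a closed subspace. It contains $h\theta-\theta$ and
  $\theta\mu-\theta$ for all $\theta\in L^1(G)$, $h\in H$ and
  $\mu\in\cM$. Any $F\in L^\infty(G)$ that annihilates it is thus left
  $H$-invariant and $\cM$-harmonic, and so constant. By the
  Hahn-Banach theorem, the subspace contains $L^1_0(G)$.

  Take a probability measure $\theta\in L^1(G)$ and let
  $\nu_n=(\theta\phi_n)^\vee$. By Lemma~\ref{lem:flip} and dominated
  convergence,
  \[
    \|\nu_ng-\nu_n\|_\lambda
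    =\|(g^{-1}\theta-\theta)\phi_n\|_\lambda\to0
  \]
  for every $g\in G$. Apply Lemma~\ref{lem:reiter}.
\end{proof}

\section{Ergodicity on \texorpdfstring{$G/P$}{G/P}}
\label{sec:lie}

Let $G$ be as in Theorem~\ref{thm:lie}, and let $P$ be a minimal
parabolic subgroup, with split component $A$. For a simple restricted
root $\alpha$, let $Q\supseteq P$ be the parabolic subgroup whose Levi
factor has $\alpha$ as its only simple root, and let $V$ be the
unipotent radical of the opposite parabolic. Choose $s\in A$ such that
$\alpha$ vanishes at $\log s$ and all other simple roots are positive
there. We use the following standard facts (see~\cite[Chapter
VII]{Knapp}).
\begin{enumerate}
\item[(a)] As $\alpha$ varies, the groups $Q$ generate $G$.
\item[(b)] Multiplication is a diffeomorphism from $V\times Q$ onto an
  open conull subset of $G$.
\item[(c)] $s^nvs^{-n}\to e$ for all $v\in V$. Also $q^{-1}sq\in P$ for
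  all $q\in Q$, since $s$ is central in the Levi factor of $Q$ and the
  unipotent radical of $Q$ lies in $P$.
\end{enumerate}
We also use Moore's theorem~\cite[Theorem 2.2.15]{Zimmer}: in an
irreducible pmp action of $G$, every closed non-compact subgroup is
ergodic. It applies to $\langle s\rangle$, because the rank is at least
two and so $s\neq e$.

\begin{proposition}
  \label{prop:ergodic}
  Let $K$ be an irreducible IRS whose normal closure is $G$. Then, for
  $\lambda$-almost every $H$, all right $P$-invariant elements of
  $\cB_H$ are constant. That is, $K$ acts ergodically on $G/P$.
\end{proposition}
\begin{proof}
  By (a), it suffices to fix $\alpha$ and show that, for almost every
  $H$, all such functions are right $Q$-invariant. Let $\sigma$ and
  $\tau$ be probability measures in the Haar classes of $V$ and $Q$.

  Fix a countable base for the topology of $\subg$. Call $L\in\subg$
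  {\em generic} if, for each basic set $U$, the set
  $\{n\ge1 : L^{s^n}\in U\}$ has density $\lambda(U)$. By the theorems
  of Moore and Birkhoff, almost every $L$ is generic. By invariance and
  Fubini's theorem, almost every $H$ has the property that $H^w$ is
  generic for $\sigma$-almost every $w\in V$. Fix such an $H$, and let
  $F\in\cB_H$ be right $P$-invariant. We represent $F$ by a bounded
  Borel function pulled back from $G/P$.

  For $w\in V$ let $F_{w,n}(x)=F(ws^nx)$, so that
  $F_{w,n}\in\cB_{H^{ws^n}}$, and define $F_w\in L^\infty(G)$ using (b)
  by $F_w(vq)=F(wq)$. By (c),
  \[
    F_{w,n}(vq)=F\big(w\,(s^nvs^{-n})\,q\big)
    \qquad(v\in V,\ q\in Q).
  \]
  Put
  \[
    \eps_n(w)=\iint|F_{w,n}(vq)-F_w(vq)|\dd\sigma(v)\dd\tau(q).
  \]
  For fixed $v$ and $q$, the integral of the integrand against
  $\mathrm{d}\sigma(w)$ tends to zero, because $s^nvs^{-n}\to e$ and
  translation on $V$ is continuous in measure. Hence
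  $\int\eps_n\dd\sigma\to0$. By Fatou's lemma, almost every $w$
  satisfies
  \begin{equation}
    \label{eq:cesaro}
    \liminf_{m\to\infty}\frac1m\sum_{n=1}^m\eps_n(w)=0.
  \end{equation}

  Take $w$ that satisfies~\eqref{eq:cesaro} and has $H^w$ generic, and
  take any $L\in\supp\lambda$. The sequence $H^{ws^n}$ visits each
  basic neighborhood of $L$ at a set of times of positive density.
  By~\eqref{eq:cesaro}, the infimum of $\eps_n(w)$ over such a set of
  times is zero. So there are $n_j$ with $H^{ws^{n_j}}\to L$ and
  $\eps_{n_j}(w)\to0$. Then $F_{w,n_j}\to F_w$ in the weak* topology,
  and Lemma~\ref{lem:closed} shows that $F_w$ is left $L$-invariant.

  The stabilizer of $F_w$ under left translation is thus a closed
  subgroup containing every member of $\supp\lambda$, and so equals
  $G$. Hence $F_w$ is constant. In other words, for almost every $w$
  the function $q\mapsto F(wq)$ is almost everywhere constant. By (b),
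  $F$ is right $Q$-invariant.
\end{proof}

\section{Proofs of main theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
  For an open set $U\subseteq G_2$, the event that $K$ meets
  $G_1\times U$ is $G_1$-invariant, and so has probability zero or one.
  Letting $U$ run over a countable base, we see that the closure of the
  projection of $K$ to $G_2$ is almost surely a fixed subgroup $N_2$.
  It is normal because $\lambda$ is invariant. Define $N_1$
  symmetrically. Then $K$ is an IRS in $N_1\times N_2$ that projects
  densely to both factors, and Theorem~\ref{thm:dense} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
  Let $N$ be the normal closure of $K$, and suppose first that $N=G$.
  The group $P$ is a compact extension of a solvable group, and hence
  amenable. By Reiter's condition~\cite{RS}, there are probability
  measures $\phi_n$ on $P$ with $\|p\phi_n-\phi_n\|\to0$ for all
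  $p\in P$. For $\cM=\{\delta_p : p\in P\}$, the $\cM$-harmonic
  functions are the right $P$-invariant ones. So
  Propositions~\ref{prop:ergodic} and~\ref{prop:criterion} show that
  $K$ is co-amenable in $G$.

  If $N\neq G$, the Lie algebra of $N$ is a proper ideal, and so some
  connected simple factor $S$ of $G$ meets $N$ in a discrete subgroup.
  For $k\in N$, the commutators of $k$ with elements of $S$ form a
  connected subset of $S\cap N$. Thus $S$ centralizes $N$, and acts
  trivially on $(\subg,\lambda)$. Since $S$ also acts ergodically,
  $\lambda$ is a point mass, and by invariance its atom is a normal
  subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
  The boundary of the walk on $H\backslash G$ is trivial exactly when
  all $\{\mu\}$-harmonic elements of $\cB_H$ are constant. Apply
  Proposition~\ref{prop:criterion} with $\cM=\{\mu\}$ and
  $\phi_n=\frac1n\sum_{j=1}^n\mu^j$.
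\end{proof}

\begin{remark}
  \label{rem:closure}
  In Theorems~\ref{thm:product} and~\ref{thm:lie}, $K$ is also
  co-amenable in its normal closure $N$. For Theorem~\ref{thm:lie} we
  saw that $N=G$ or $K=N$. For Theorem~\ref{thm:product}, replace $G$
  by $N_1\times N_2$, and let $\nu_n$ be as in the proof of
  Theorem~\ref{thm:dense}. A Borel section of
  $G\to N\backslash G$~\cite[Lemma 1.1]{Mackey} gives a Borel map
  $\rho\colon G\to N$ with $\rho(kg)=k\rho(g)$ for all $k\in N$. The
  push-forward $\rho_*$ maps $L^1(G)$ to $L^1(N)$, commutes with left
  translation by $N$, and does not increase $\|\cdot\|_H$ for
  $H\le N$. Let $\nu_n'=(\rho_*(\nu_n^\vee))^\vee$. Using
  Lemma~\ref{lem:flip} once in $N$ and once in $G$, we get
  $\|\nu_n'k-\nu_n'\|_\lambda\le\|\nu_nk-\nu_n\|_\lambda\to0$ for all
  $k\in N$. Lemma~\ref{lem:reiter} now applies in $N$.
\end{remark}

\end{document}
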